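# Competitive Screening with Overlapping Product Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellers post menus to buyers who privately know both which product suits them and which brand they prefer. I prove that this game has a pure-strategy equilibrium whenever product tastes have a log-concave density and costs are convex. The result holds for any number of sellers under logit brand preferences, and for any covered duopoly with log-concave brand preferences. Sellers may differ arbitrarily in costs and product ranges, brand preferences may be arbitrarily weak, and pooling is allowed. Profit is not concave in the menu. Nevertheless, with smooth primitives, exactly one menu satisfies a seller's ironed first-order conditions, and it is her best response. Applied to quadratic product mismatch, the results characterize screening under competition and under imperfect correlation between ideal product and willingness to pay.

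## 1 Introduction

A company buying cloud computing chooses a provider and then a plan. A developer choosing an AI model does the same. Each provider designs its product line both to sort its own customers and to win customers from rivals whose lines overlap with its own.

Tan (2026) studies the sorting problem for a monopolist whose buyers' ideal products determine their willingness to pay. That paper ends with two questions: what happens when this correlation is imperfect, and what happens when sellers compete? Both lead to the standard model of competitive nonlinear pricing (Armstrong and Vickers, 2001; Rochet and Stole, 2002), in which a buyer has a taste $\theta$ over products and an additive shock for each brand. To my knowledge, no general theorem guarantees a pure-strategy equilibrium in that model when sellers are asymmetric and tastes form a continuum.

This paper proves such a theorem (Proposition 2). It plays the role for menus that the theorem of Caplin and Nalebuff (1991) plays for single prices. Its conditions on primitives are shape restrictions only. It needs no symmetry, no lower bound on differentiation, and no assumption that types separate.

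The obstacle is that profit is not concave. A seller earns markup times market share from each type, and this product can be convex in the utility she offers to types she rarely wins. Incentive compatibility prevents her from treating types one at a time. She could therefore have several locally optimal menus, and her best response could jump.

Section 3 shows that this does not happen. Let $\mu$ be the markup, $w$ the gap between type and virtual type, $f$ the type density, and $k$ the gap between the seller's product and the average product of her competitors. Every solution of the first-order conditions satisfies

$$\mu>kw\qquad\text{and}\qquad 1+w f'/f>0 .$$

The first inequality delivers the second-order condition wherever types separate. The two together deliver it on pooling intervals, which is the hardest step. Every stationary menu is thus a strict local maximum. Two strict local maxima would be separated by a stationary menu of another kind, so there is only one.

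Section 4 establishes existence and describes equilibrium distortions. It also shows that, when no ironing is needed, the first-order conditions are sufficient under any jointly log-concave distribution of tastes and shocks.

**Related Literature.** Armstrong and Vickers (2001) and Rochet and Stole (2002) construct an efficient cost-plus-fee equilibrium in covered markets where sellers share a technology. Yang and Ye (2008) solve a symmetric parametric model with partial coverage. Gottlieb and Sandmann (2026) allow common values, which I do not, and obtain a symmetric equilibrium when brands are sufficiently differentiated. Chade and Swinkels (2021) allow asymmetric sellers but no brand shocks, and obtain a pure equilibrium when sellers are sufficiently vertically differentiated.

With two types, Gomes, Lozachmeur and Maestri (2026) show that pure equilibria can fail to exist if brand loyalty differs across types. Ho (2026) gives conditions under which best responses are single posted prices when marginal values are seller-specific. Nocke and Schutz (2018) prove existence for multiproduct sellers through an aggregative structure, which random tastes for product characteristics generally destroy.

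I use the ironing of Mussa and Rosen (1978) and Myerson (1981), a standard second-order sufficiency argument (Bonnans and Shapiro, 2000), and the mountain-pass idea of Ambrosetti and Rabinowitz (1973). The proof of Proposition 4 is in the spirit of Armstrong's (1996) integration along rays. The new ingredients behind existence are Lemmas 2 and 3.

## 2 Model

There are $n\ge1$ sellers and a unit mass of buyers. Types $\theta\in[0,1]$ have distribution $F$ and density $f$. Seller $i$ can make any product $y$ in a compact interval $Y_i$ at unit cost $c_i(y)$. Sellers simultaneously post *menus*, which are nonempty compact sets of contracts $(y,p)\in Y_i\times\mathbb R$.

A buyer takes at most one contract. From seller $i$ he obtains $\theta y-p+\varepsilon_i$, where the brand shock $\varepsilon_i$ is private. There may be an outside option worth $u_0(\theta)+\varepsilon_0$, and there must be one if $n=1$.

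**Assumption 1.** The density $f$ is log-concave, each $c_i$ is continuous and convex, and $u_0$ is convex and Lipschitz.

A menu induces the utility schedule $u_i(\theta)=\max(\theta y-p)$. The schedules that arise form the set $\mathcal U_i$ of continuous convex functions with slopes in $Y_i$. Almost every type selects $y=u_i'(\theta)$. Write $u_{-i}$ for the utilities of all other options, including the outside option if present.

**Assumption 2.** Seller $i$'s share of any type is $G_i(u_i-\Phi_i(u_{-i}))$, and these shares sum to at most one. Each $G_i$ is a continuous log-concave distribution function. Each $\Phi_i$ is convex and nondecreasing, with $\Phi_i(u_{-i})\ge\max_{j\ne i}u_j$ and $\Phi_i(u_{-i}+t\mathbf 1)=\Phi_i(u_{-i})+t$.

The *competing utility* $\bar u_i(\theta):=\Phi_i(u_{-i}(\theta))$ is then convex and Lipschitz. Seller $i$'s profit is

$$\Pi_i=\int_0^1\big[\theta u_i'-c_i(u_i')-u_i\big]\,G_i(u_i-\bar u_i)\,f\,d\theta. \tag{1}$$

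The next assumption is used for characterization. Existence does not require it.

**Assumption 3.** The function $\log f$ is Lipschitz on $[0,1]$. Each $c_i$ and $G_i$ is twice continuously differentiable, with $c_i''>0$ and $G_i'>0$.

### 2.1 Discussion of Model

Assumption 2 says that a seller's competitors matter through one index. It holds in three standard settings with shocks independent of $\theta$.

- *Logit*, for any $n$ and any scale $\sigma>0$, with or without an outside option. Here $G_i(x)=(1+e^{-x/\sigma})^{-1}$ and $\Phi_i=\sigma\log\sum_{j\ne i}e^{u_j/\sigma}$.
- *Covered duopoly*, when $\varepsilon_1-\varepsilon_2$ has any log-concave density. Here $\Phi_i=u_j$. This includes the Hotelling and probit models.
- *Monopoly with random participation*, when $\varepsilon_0-\varepsilon_1$ has a continuous log-concave distribution function. Here $\Phi_1=u_0$.

### 2.2 Applications

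With $Y_i\subset\mathbb R_+$ and $u_0=0$, the product is a quality level, as in Rochet and Stole (2002).

For product mismatch, suppose variant $q\in[0,1]$ at price $P$ yields

$$v(\theta)+\varepsilon_i-\tfrac\kappa2(q-\theta)^2-P$$

and has convex cost $C_i(q)$, while not buying yields $\varepsilon_0$. Set $y=\kappa q$, $p=P+\kappa q^2/2$ and $c_i(y)=C_i(q)+\kappa q^2/2$. Subtracting $v(\theta)-\kappa\theta^2/2$ from every option gives the model above, with $u_0=\kappa\theta^2/2-v$.

This $u_0$ is convex whenever $v''\le\kappa$, which includes both specifications of $v$ in Tan (2026). With $v$ affine, the correlation between the ideal product $\theta$ and willingness to pay $v(\theta)+\varepsilon_i-\varepsilon_0$ can be any number in $(-1,1)$.

### 2.3 Benchmarks

Under Assumption 3, define

$$y_i^*(z):=\arg\max_{y\in Y_i}\,[zy-c_i(y)],$$

a nondecreasing Lipschitz function. The efficient product is $y_i^*(\theta)$. The Mussa–Rosen monopolist sells $y_i^*\big(\theta-(1-F)/f\big)$.

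## 3 The Seller's Problem

Throughout this section, Assumptions 1–3 hold. Fix the rivals' menus and drop the subscript $i$. For $u\in\mathcal U$, define these functions of $\theta$:

$$y=u',\qquad \bar y=\bar u',\qquad k=y-\bar y,\qquad a=(\log f)',\qquad \mu=\theta y-c(y)-u,$$

$$D=f\,G(u-\bar u),\qquad h=(\log G)'(u-\bar u)>0,\qquad g=-(\log G)''(u-\bar u)\ge0 .$$

Thus $\mu$ is the markup, $D$ is the density of the seller's customers, and $h$ is the semi-elasticity of their demand. At kinks I use right derivatives, and at $\theta=1$ left derivatives. The function $a$ is nonincreasing, $\bar y$ is nondecreasing, and almost everywhere

$$D'=(a+hk)D,\qquad h'=-gk. \tag{2}$$

**Step 1: First-order conditions.** Define the wedge $w$ and the virtual type $J$ by

$$\Gamma(\theta)=\int_0^\theta(\mu h-1)D,\qquad w=\Gamma/D,\qquad J=\theta-w. \tag{3}$$

Differentiating (1) in a direction $\phi$ and integrating by parts gives

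$$\Pi'(u)\phi=\int_0^1D\big[(\theta-c'(y))\phi'+(\mu h-1)\phi\big]=\Gamma(1)\phi(1)+\int_0^1D\,(J-c'(y))\,\phi'. \tag{4}$$

Call $u$ *stationary* if $\Pi'(u)(\tilde u-u)\le0$ for all $\tilde u\in\mathcal U$.

Let $z$ be the ironed version of $J$ with weights $D$. It is the continuous nondecreasing function for which $\Lambda(\theta):=\int_0^\theta(J-z)D$ satisfies $\Lambda\ge0$ and $\Lambda(1)=0$, with $z$ constant on each component of $\{\Lambda>0\}$. I call these components *ironing intervals*. At interior zeros of $\Lambda$ we have $z=J$, so $z$ is Lipschitz because $J$ is. Also,

$$\Lambda'=(\theta-z)D-\Gamma. \tag{5}$$

**Lemma 1.** *A schedule $u\in\mathcal U$ is stationary if and only if*

$$\Gamma(1)=0\qquad\text{and}\qquad y=y^*(z). \tag{6}$$

*In that case $y$ is Lipschitz and $\mu'=wy'$ almost everywhere.*

Both the virtual type and the ironing weights depend on $u$. Condition (6) is therefore a fixed-point equation, and it could in principle have many solutions.

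**Step 2: Two bounds on the wedge.**

**Lemma 2.** *If $u$ is stationary, then at every type*

$$\mu>0,\qquad N:=\mu D-k\Gamma>0,\qquad D+a\Gamma>0 .$$

The last two inequalities are those displayed in the introduction. Because $f$ is log-concave and the competing utility is convex, a violation at one type would propagate to an end of the type space. That is impossible, since the wedge vanishes at both ends.

**Step 3: Second-order conditions.** Consider a perturbation $\phi$ that causes no first-order loss. It must be affine on each ironing interval. Apart from the loss due to convex costs, its second-order effect on profit is $-\mathcal B(\phi)/2$, where

$$\mathcal B(\phi)=\int_0^1\big[(hD+gN)\phi^2-h\Lambda'(\phi^2)'\big]. \tag{7}$$

Outside the ironing intervals $\Lambda'=0$, so Lemma 2 makes the integrand nonnegative. On an ironing interval the integrand can be negative, but its integral cannot.

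**Lemma 3.** *If $u$ is stationary, $I$ is an ironing interval, and $\phi$ is affine on $I$, then*

$$\int_I\big[(hD+gN)\phi^2-h\Lambda'(\phi^2)'\big]\ge0 .$$

Give $\mathcal U$ the $H^1$ norm, $\|\phi\|^2=\int_0^1(\phi^2+\phi'^2)$.

**Lemma 4.** *Every stationary schedule is a strict local maximizer of $\Pi$ on $\mathcal U$.*

**Step 4: From local to global.**

**Proposition 1.** *Against any menus of her rivals, a seller has exactly one schedule satisfying (6). It is her unique best response.*

With $n=1$, this characterizes the optimal menu under quadratic mismatch for every degree of imperfect correlation in Section 2.2.

## 4 Equilibrium

### 4.1 Existence

The following is the main result.

**Proposition 2.** *Under Assumptions 1 and 2, the menu game has a pure-strategy Nash equilibrium. If Assumption 3 also holds, a profile is an equilibrium if and only if every seller's schedule satisfies (6).*

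A menu priced above cost earns nonnegative profit, so allowing sellers to exit does not upset these equilibria.

### 4.2 Product Distortions

**Proposition 3.** *Under Assumptions 1–3, the following hold for every seller in every pure-strategy equilibrium.*

1. *There is a continuous, strictly increasing $W$, with $W(0)=0$ and $W(1)=1$, such that $J=\theta+(F-W)/f$. Consequently,*
$$y^*\Big(\theta-\frac{1-F}{f}\Big)\le y(\theta)\le y^*\Big(\theta+\frac Ff\Big).$$
2. *If her market share is nondecreasing in $\theta$, then $y(\theta)\le y^*(\theta)$ for all $\theta$. If it is nonincreasing, then $y(\theta)\ge y^*(\theta)$ for all $\theta$.*

By part 1, each seller's virtual type has the form that arises under type-dependent participation constraints (Jullien, 2000; Tan, 2026), with $W$ as the cumulative multiplier. The lower bound extends to asymmetric oligopoly the finding of Rochet and Stole (2002) that random participation softens the Mussa–Rosen distortion.

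Part 2 is the competitive counterpart of Tan's two cases. A seller whose share rises with buyers' needs supplies products that are too basic, which increases mismatch. A seller whose share falls distorts the other way. A seller with a constant share does not distort at all, as in the cost-plus-fee equilibrium.

### 4.3 General Log-concave Demand

Now drop Assumption 2, and let $(\theta,\varepsilon)$ have any joint log-concave density. This permits multinomial probit and dependence between tastes and shocks.

Let $\mathcal D(u,\theta)$ be the density of type-$\theta$ buyers whom seller $i$ wins by offering utility $u$. She wins on the set $\{u+\varepsilon_i\ge u_j(\theta)+\varepsilon_j\ \text{for all }j\neq i\}$, which is convex in $(u,\theta,\varepsilon)$. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $\mathcal D$ is log-concave.

**Proposition 4.** *Let $c$ satisfy Assumption 3, and let $\mathcal D$ be bounded, log-concave and nondecreasing in $u$. Fix $u\in\mathcal U$. Suppose $\mathcal D$ is positive and Lipschitz near the graph of $u$, and differentiable at $(u(\theta),\theta)$ for almost every $\theta$. Use $D=\mathcal D$ and $h=\mathcal D_u/\mathcal D$, evaluated along that graph, in (3). If $\Gamma(1)=0$ and $y=y^*(J)$, then $u$ is a best response.*

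Hence a profile that solves the first-order conditions without ironing is an equilibrium, and global deviations need not be checked.

## 5 Conclusion

Log-concavity gives competition in menus a pure-strategy equilibrium, characterized by ironed first-order conditions. Asymmetric sellers with overlapping product lines can therefore be studied with the tools used for monopoly.

Three questions remain open. Best responses are unique under smoothness, but I have not shown that equilibrium is unique. Outside Assumption 2, Proposition 4 verifies candidates but does not prove existence. Finally, the proofs use utility that is linear in type, so they cover quadratic mismatch but not Tan's general mismatch function.

## A Proofs for Main Results

### A.1 Proof of Lemma 1

The level of $\tilde u$ can be chosen independently of its slope. By (4), $u$ is therefore stationary if and only if $\Gamma(1)=0$ and

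$$\int D\,(J-c'(y))(\tilde y-y)\le0\quad\text{for all nondecreasing }\tilde y:[0,1]\to Y .$$

Hold $D$ and $J$ fixed. This variational inequality has at most one solution $y$, because $c'$ is strictly increasing. The function $\hat y=y^*(z)$ is constant on ironing intervals, so integration by parts gives

$$\int D\,(J-c'(\hat y))(\tilde y-\hat y)=-\int\Lambda\,d\tilde y-\int D\,(c'(\hat y)-z)(\tilde y-\hat y). \tag{A1}$$

Here $\Lambda\ge0$, and the last integrand is nonnegative by the definition of $y^*$. Thus $\hat y$ is the solution, which proves (6).

It follows that $y$ is Lipschitz and $\mu'=(\theta-c'(y))y'$. At any interior type where $y'\ne0$, the product is interior to $Y$ and $\Lambda=0$. There $c'(y)=z=J$, so $\mu'=wy'$. ∎

### A.2 Proof of Lemma 2

I use the following comparison principle. Suppose bounded functions $A,B$ satisfy

$$A(\theta)\ge\int_{\theta_0}^\theta\beta_1B,\qquad B(\theta)\ge\int_{\theta_0}^\theta\beta_2A\qquad(\theta\ge\theta_0),$$

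with $\beta_1,\beta_2$ bounded and nonnegative. Then $A,B\ge0$ for $\theta\ge\theta_0$, by Gronwall's inequality applied to the sum of their negative parts. The same holds to the left of $\theta_0$, with integrals over $[\theta,\theta_0]$.

*Step 1: The markup is positive.* We have $\mu'=(y'/D)\Gamma$ and $\Gamma'=hD\mu-D$. Suppose $\mu(\theta_0)\le0$.

If $\Gamma(\theta_0)\le0$ and $\theta_0<1$, apply the principle to $(-\mu,-\Gamma)$. It gives $\mu\le0$ to the right of $\theta_0$, so $\Gamma'\le-D$ there and $\Gamma(1)<0$.

If $\Gamma(\theta_0)\ge0$ and $\theta_0>0$, apply it leftward to $(-\mu,\Gamma)$. In the same way it gives $\Gamma(0)>0$.

Since $\Gamma(0)=\Gamma(1)=0$, one of these cases applies, and both are contradictory.

*Step 2: The two bounds.* Fix $\theta_0$, and let the constant $\alpha$ be either $-a(\theta_0)$ or $k(\theta_0)/\mu(\theta_0)$. Put

$$A=\alpha\Gamma-D,\qquad B=\alpha\mu-k .$$

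For the two choices of $\alpha$, the two bounds say that $A(\theta_0)<0$. By (2), (3) and Lemma 1,

$$A'=hD\,B-(a+\alpha)D,\qquad dB=(y'/D)A\,d\theta+d\bar y .$$

Suppose $A(\theta_0)\ge0$. One of $a+\alpha$ and $B$ vanishes at $\theta_0$, so one of the following cases holds.

- If $a(\theta_0)+\alpha\le0\le B(\theta_0)$, then $a+\alpha\le0$ to the right of $\theta_0$. Since $d\bar y\ge0$, the principle applies to $(A,B)$ and gives $A(1)\ge0$.
- If $a(\theta_0)+\alpha\ge0\ge B(\theta_0)$, then $a+\alpha\ge0$ to the left of $\theta_0$. The principle applies leftward to $(A,-B)$ and gives $A(0)\ge0$.

But $A=-D<0$ at both endpoints. ∎

### A.3 Proof of Lemma 3

The integral is a linear functional of $\phi^2$, and by Lemma 2 it is nonnegative on nonnegative constants. On $I$, the function $\phi^2$ is nonnegative and convex. It is therefore a nonnegative constant plus a positive mixture of hinges $(\theta-r)_+$ and $(r-\theta)_+$, with $r$ in the closure of $I$.

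The reflection $(\theta,y)\mapsto(-\theta,-y)$ gives a problem of the same form on $[-1,0]$ and exchanges the two kinds of hinge. It thus suffices to treat increasing hinges.

On $I$, the functions $y$, $z$ and $\mu$ are constant. Replacing $(h,g,k,N)$ by $(\mu h,\mu^2g,k/\mu,N/\mu)$ preserves (2) and multiplies the integral by $\mu$. So assume $\mu=1$. Use the coordinate $t=\theta-z$, and let $T$ be the right end of $I$ in this coordinate. Then $a$ and $k$ are nonincreasing, $\Lambda\ge0=\Lambda(T)$, and

$$\Gamma'=(h-1)D,\qquad\Lambda'=tD-\Gamma,\qquad N=D-k\Gamma>0,\qquad D+a\Gamma>0. \tag{A2}$$

Fix a hinge point $r<T$ and put $\varphi(t)=t-r$. We must show that

$$M:=\int_r^T\big[h(\varphi D-\Lambda')+\varphi gN\big]\ge0 .$$

*Step 1: Decomposition.* Choose $s_0\in[r,T]$ such that $k>0$ on $(r,s_0)$ and $k\le0$ on $(s_0,T)$. Define $\hat h(t)=h(\max\{t,s_0\})$ and $\tilde h=h-\hat h$.

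By (2), $\hat h$ is nondecreasing. Also $\tilde h(t)=\int_t^{s_0}gk$ for $t\le s_0$, and $\tilde h=0$ afterwards. Integration by parts gives

$$-\int_r^T\hat h\Lambda'=\hat h(r)\Lambda(r)+\int_r^T\Lambda\,d\hat h\ge0 .$$

For $s\in(r,s_0)$, write $\rho=1/k(s)$ and define

$$Q_s(t)=\int_r^t(\varphi D-\Lambda')+\varphi(t)\big[\rho D(t)-\Gamma(t)\big].$$

Drop the nonnegative term $\int_{s_0}^T\varphi gN$ from $M$, and apply Fubini's theorem to the part containing $\tilde h$. This yields

$$M\ge\int_r^T\hat h\varphi D+\int_r^{s_0}g(s)k(s)\,Q_s(s)\,ds. \tag{A3}$$

We have $Q_s(r)=0$. By (2) and (A2),

$$Q_s'=D\big[\chi_s+\varphi h(\rho k-1)\big],\qquad\text{where }\chi_s:=\rho-r+\varphi\,(1+\rho a).$$

Since $k$ is nonincreasing,

$$Q_s'\ge D\chi_s\ \text{ on }(r,s),\qquad Q_s'\le D\chi_s\ \text{ on }(s,T). \tag{A4}$$

*Step 2: The case $r\le0$ or $rk(r)\le1$.* Here $\rho\ge r$ for every $s\in(r,s_0)$. I show that $Q_s(s)\ge0$, which suffices by (A3).

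Consider the affine function $t\mapsto\rho-r+\varphi(t)(1+\rho a(s))$. It is nonnegative at $r$. It lies below $\chi_s$ to the left of $s$, equals $\chi_s$ at $s$, and lies above $\chi_s$ to the right.

If $\chi_s(s)\ge0$, then $\chi_s\ge0$ on $[r,s]$, and (A4) gives $Q_s(s)\ge0$.

If $\chi_s(s)<0$, then $1+\rho a(s)<0$ and $\chi_s<0$ on $[s,T]$. By (A4),

$$Q_s(s)\ge Q_s(T)=\int_r^T\varphi D+\Lambda(r)+\varphi(T)\big[\rho D(T)-\Gamma(T)\big].$$

The last bracket is positive if $\Gamma(T)\le0$. If $\Gamma(T)>0$, then $a(T)<-1/\rho$ gives $0<D+a\Gamma<D-\Gamma/\rho$ at $T$. So the bracket is positive in that case too.

*Step 3: The case $r>0$ and $rk(r)>1$.* Since $N(r)>0$, we have $\Gamma(r)<rD(r)$, that is, $\Lambda'(r)>0$. I show that $M\ge r\Lambda'(r)$.

First, $T$ does not correspond to $\theta=1$. Otherwise $\Lambda'(T)=TD(T)>0$, contradicting $\Lambda\ge0=\Lambda(T)$. Hence $\Lambda'(T)=0$ and $\Gamma(T)=TD(T)$. By (A2), $a\ge-1/T$ on $[r,T]$, so

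$$\chi_s\ge\rho-r+\varphi\,(1-\rho/T).$$

The right side is affine in $\varphi\in[0,T-r]$. At both endpoints it is at least $r-r^2/\rho$, because the AM–GM inequality gives

$$\rho+r^2/\rho\ge2r,\qquad T+\rho r/T+r^2/\rho\ge3r .$$

Thus $\chi_s(t)\ge r(1-rk(s))\ge r(1-rk(t))$ for $t\le s$. Combining this with (A3), (A4) and Fubini's theorem,

$$M\ge\int_r^T\hat h\varphi D+r\int_r^T\tilde hD\,(1-rk). \tag{A5}$$

Next, $\Lambda''=DE$, where $E=2+t(a+hk)-h$. The function $a+\hat hk$ is nonincreasing, because $\hat h$ is constant where $k>0$ and nondecreasing where $k\le0$. Let $\ell$ be its left limit at $T$.

Since $\Lambda\ge0$ and $\Lambda(T)=\Lambda'(T)=0$, the left limit of $E$ at $T$ is nonnegative. Therefore

$$T\ell\ge h(T)-2\ge\hat h(t)-2\qquad\text{for }t\in[r,T].$$

Using $a+hk\ge\ell+\tilde hk$, $\tilde hk\ge0$ and $t\ge r>0$, we obtain

$$-E\le\tilde h\,(1-rk)+(\hat h-2)(1-t/T).$$

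Multiply by $D$ and integrate over $[r,T]$:

$$\Lambda'(r)\le\int_r^T\tilde hD\,(1-rk)+\frac1T\int_r^T(\hat h-2)D\,(T-t). \tag{A6}$$

If $h(T)\le2$, the last term is nonpositive. If $h(T)>2$, then $D'/D\ge\ell>0$, so $\hat hD$ is nondecreasing and

$$\int_r^T\hat hD\,(T-t)\le\int_r^T\hat hD\,(t-r).$$

In both cases the last term of (A6) is at most $r^{-1}\int_r^T\hat h\varphi D$. Comparing with (A5) gives $M\ge r\Lambda'(r)>0$. ∎

### A.4 Proof of Lemma 4

Let $u$ be stationary. Suppose $u_m\to u$ in $\mathcal U$, with $u_m\ne u$ and $\Pi(u_m)\ge\Pi(u)$. Write $u_m=u+\epsilon_m\phi_m$, with $\epsilon_m>0$ and $\|\phi_m\|=1$. Along a subsequence, $\phi_m\to\phi$ weakly in $H^1$ and uniformly.

Let $c_0=\min c''>0$. The markup and customer density under $u_m$ satisfy

$$\mu_m\le\mu+\epsilon_m\big[(\theta-c'(y))\phi_m'-\phi_m\big]-\tfrac12c_0\epsilon_m^2\phi_m'^2,$$

$$D_m=D\big[1+\epsilon_mh\phi_m+\tfrac12\epsilon_m^2(h^2-g)\phi_m^2\big]+o(\epsilon_m^2)\quad\text{uniformly}.$$

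Multiply these, integrate, and divide the change in profit by $\epsilon_m^2$. Since $D_m$ is bounded away from zero, there is $\eta>0$ such that

$$0\le\epsilon_m^{-1}\Pi'(u)\phi_m-\eta\int\phi_m'^2-\tfrac12\mathcal B_0(\phi)+o(1), \tag{A7}$$

where

$$\mathcal B_0(\phi)=\int D\Big\{\big[2h-\mu(h^2-g)\big]\phi^2-h(\theta-c'(y))(\phi^2)'\Big\}.$$

Stationarity gives $\Pi'(u)\phi_m\le0$, so (A7) forces $\Pi'(u)\phi_m\to0$. By (A1),

$$-\Pi'(u)\phi_m=\int\Lambda\,d\phi_m'+\int D\,(c'(y)-z)\phi_m'.$$

The measure $d\phi_m'$ is nonnegative on ironing intervals, and the last integrand is nonnegative. Both terms therefore tend to zero. It follows that $\phi$ is affine on each ironing interval and that $(c'(y)-z)\phi'=0$ almost everywhere.

We may thus replace $c'(y)$ by $z$ in $\mathcal B_0(\phi)$. By (5), $(\theta-z)D=\Gamma+\Lambda'$. Since $\Gamma(0)=\Gamma(1)=0$,

$$-\int h\Gamma(\phi^2)'=\int\big[h(\mu h-1)D-gk\Gamma\big]\phi^2 .$$

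Substitution shows that $\mathcal B_0(\phi)$ equals $\mathcal B(\phi)$ in (7). It is nonnegative by Lemmas 2 and 3.

Now (A7) implies both $\mathcal B(\phi)=0$ and $\int\phi_m'^2\to0$. The second fact makes $\phi$ a constant of norm one. Then $\mathcal B(\phi)=\int(hD+gN)>0$, a contradiction. ∎

### A.5 Proof of Proposition 1

*Step 1: Compactness.* The set $\mathcal U^L=\{u\in\mathcal U:|u(0)|\le L\}$ is convex. It is compact in $H^1$ by Helly's selection theorem.

Take $L$ large. If $u(0)\ge L$, then $\mu<0$ everywhere, so $\Gamma(1)<0$. If $u(0)\le-L$, then $h\ge(\log G)'(0)>0$ and $\mu$ is uniformly large, so $\Gamma(1)>0$.

By (4), $\Gamma(1)$ is the derivative of profit with respect to the level of $u$. Hence a best response exists in $\mathcal U^L$, and it is stationary. Moreover, the stationary points of $\mathcal U$ are exactly the points that are stationary relative to $\mathcal U^L$.

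*Step 2: An improving map.* By (4), $\Pi'$ is Lipschitz on $\mathcal U^L$, say with constant $b>0$. For $u,v\in\mathcal U^L$,

$$\Pi(v)\ge\Pi(u)+\Pi'(u)(v-u)-\tfrac b2\|v-u\|^2 .$$

Let $\mathcal T(u)$ maximize the right side over $v\in\mathcal U^L$. It is the projection of $u+\nabla\Pi(u)/b$ onto $\mathcal U^L$, so $\mathcal T$ is continuous. It fixes stationary points and strictly raises profit at all other points.

*Step 3: Uniqueness.* Suppose $u^1\ne u^2$ are stationary. Let $\pi^*$ be the supremum of the levels $\pi$ at which they lie in the same connected component of $\{u\in\mathcal U^L:\Pi(u)\ge\pi\}$.

For $\pi<\pi^*$, these components are nested, compact and connected. Their intersection $\mathcal C$ is therefore compact and connected. It contains $u^1$ and $u^2$, and $\Pi\ge\pi^*$ on it.

No point of $\mathcal C$ with profit $\pi^*$ is stationary, since Lemma 4 would make it isolated in $\mathcal C$. Hence $\Pi>\pi^*$ on $\mathcal T(\mathcal C)$. This set is compact and connected and contains $u^1$ and $u^2$, contradicting the definition of $\pi^*$. ∎

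### A.6 Proof of Proposition 2

The characterization follows from Proposition 1. It remains to prove existence.

*Step 1: Smooth approximations.* Define game $m$ as follows.

- Its density is proportional to $\sup_tf(t)e^{-m|\theta-t|}$.
- Its cost $c_i^m$ is the $m$th Bernstein polynomial of $c_i$ plus $y^2/m$.
- Its share function $G_i^m$ is the convolution of $G_i$ with a centered normal density of variance $1/m$.

These operations preserve the required convexity and log-concavity, and Assumption 3 holds in game $m$. The densities converge to $f$ boundedly and almost everywhere. The costs and share functions converge uniformly.

For large $m$, shares therefore sum to less than $4/3$. Section 3 did not use the bound on the sum of shares, so Proposition 1 applies to game $m$.

Choose $K$ bounding $|y|$, $|c_i^m|$, $|u_0|$ and $|u_0'|$. Then $u_i$ and $\bar u_i$ are $K$-Lipschitz, and $|\mu_i+u_i(0)|\le3K$. Choose $\xi$ and $d_0>0$ such that $G_i^m(\xi)<1/2$ and $G_i^m(\xi+d_0)>9/10$ for all $i$ and all large $m$. Put

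$$d=d_0+2K,\qquad L_0=4d+3K,\qquad L=L_0+|\xi|+2K .$$

*Step 2: Bounds on best responses.* Let $u_i$ be a best response in game $m$, with total market share $S$. Positive profit is attainable, so $u_i(0)\le3K$.

Suppose $S\le2/3$. Let $S^+$ be the share after all prices are cut by $d$. If $u_i-\bar u_i\le\xi$ everywhere, log-concavity gives $S^+\ge\frac95S$. Otherwise $u_i-\bar u_i\ge\xi-2K$ everywhere, and $S^+\ge9/10$. In both cases $S^+-S\ge S^+/4$.

If $u_i(0)<-L_0$, every markup exceeds $4d$. The price cut would then gain more than $4d(S^+-S)-dS^+\ge0$. Hence

$$S\le2/3\quad\Longrightarrow\quad u_i(0)\ge-L_0. \tag{A8}$$

If $S>2/3$, then $u_i-\bar u_i>\xi$ at some type. Since $\bar u_i\ge u_j$ for every other option $j$,

$$S>2/3\quad\Longrightarrow\quad u_i(0)\ge u_j(0)-|\xi|-2K. \tag{A9}$$

*Step 3: Equilibrium in game $m$.* On $\prod_i\mathcal U_i^L$, best responses are unique by Proposition 1. They lie in a fixed compact set by Step 2. Profit is jointly continuous, so best responses are continuous.

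Map each profile to its best responses, shifting any response with $u_i(0)<-L$ upward until $u_i(0)=-L$. This is a continuous map of a compact convex set into itself. By Schauder's theorem it has a fixed point.

Suppose seller $i$ is shifted at the fixed point. By (A8), her best response has share above $2/3$, and so does her shifted schedule. Every rival's schedule then has share below $2/3$, and so does that rival's unshifted best response. By (A8), $u_j(0)\ge-L_0$ for every rival. The outside option satisfies the same bound.

By (A9), seller $i$'s best response then has level at least $-L$, a contradiction. So no seller is shifted, and the fixed point is an equilibrium $u^m$.

*Step 4: The limit.* The bound $L$ does not depend on $m$. A subsequence of $u^m$ therefore converges uniformly to a profile $u$, with derivatives converging almost everywhere. For any $\tilde u_i\in\mathcal U_i$,

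$$\Pi_i^m(u^m)\ge\Pi_i^m(\tilde u_i,u_{-i}^m).$$

Dominated convergence gives $\Pi_i(u)\ge\Pi_i(\tilde u_i,u_{-i})$. ∎

### A.7 Proof of Proposition 3

On an ironing interval $(\theta_1,\theta_2)$ we have $\Lambda'(\theta_1)\ge0\ge\Lambda'(\theta_2)$, so $J(\theta_2)\le z\le J(\theta_1)$. Hence any nondecreasing upper or lower bound on $J$ also bounds $z$.

*Part 1.* Put $W=F+fw$. Then $W(0)=0$ and $W(1)=1$. By (2), (3) and Lemma 2,

$$W'=fh(\mu-kw)>0 .$$

Thus $\theta-(1-F)/f\le J\le\theta+F/f$. Both bounds are nondecreasing because $f$ is log-concave. The claim follows from $y=y^*(z)$.

*Part 2.* The function $Dw'=hN-(D+a\Gamma)$ has bounded variation. Direct differentiation gives

$$dN=(\mu a+k)D\,d\theta+\Gamma\,d\bar y,\qquad d(D+a\Gamma)=h(\mu a+k)D\,d\theta+\Gamma\,da .$$

Therefore

$$d(Dw')=\Gamma\,(h\,d\bar y-da)-gkN\,d\theta .$$

A nondecreasing share means $k\ge0$. On any component of $\{w<0\}$, the display then shows that $Dw'$ is nonincreasing. This is impossible, because $w$ must fall from zero and later return to zero. Hence $w\ge0$, so $J\le\theta$ and $z\le\theta$. The case $k\le0$ is symmetric. ∎

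### A.8 Proof of Proposition 4

As in A.1 and Step 1 of A.2, $y$ is Lipschitz, $\mu'=wy'$ and $\mu>0$.

Consider any other menu. Deleting its contracts with markup below $\epsilon$ loses at most $\epsilon\sup\mathcal D$. It therefore suffices to treat nonempty menus whose markups are all at least some $\epsilon>0$. Let $\tilde u$ be the utility schedule of such a menu, defined on all of $\mathbb R$.

*Step 1: Matching types.* Define

$$\zeta(\theta)=\max_{(\tilde y,\tilde p)}\ \frac{\mu+w(\tilde y-y)}{Jy-c(y)-J\tilde y+\tilde p},$$

where the maximum is over the other menu. Since $y=y^*(J)$, each denominator is at least the markup $\tilde p-c(\tilde y)\ge\epsilon$. So $\zeta$ is Lipschitz.

Where $\zeta>0$, put $\lambda=1/\zeta$ and $\tau=\theta+(\lambda-1)w$. Rearranging the definition of $\zeta$ gives

$$\tilde u(\tau)=u+(\lambda-1)(wy-\mu). \tag{A10}$$

The contract chosen by type $\tau$ attains the maximum. Its markup therefore satisfies

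$$\tilde\mu\le\lambda\big[\mu+w(\tilde y-y)\big]. \tag{A11}$$

Let $\hat\tau$ be the projection of $\tau$ onto $[0,1]$. Where $\zeta\le0$ we must have $w\ne0$. There, set $\hat\tau=1$ if $w>0$ and $\hat\tau=0$ if $w<0$. Near such points $\hat\tau$ is constant, because $\lambda\to\infty$ as $\zeta\downarrow0$.

Thus $\hat\tau$ is Lipschitz, with $\hat\tau(0)=0$ and $\hat\tau(1)=1$. By the change-of-variables formula, the other menu earns

$$\int_0^1\tilde\mu(\hat\tau)\,\mathcal D(\tilde u(\hat\tau),\hat\tau)\,\hat\tau'\,d\theta .$$

*Step 2: A pointwise bound.* I show that this integrand is at most $\mu D$ almost everywhere. This is clear where $\hat\tau'\le0$. At almost every other type, $\hat\tau=\tau$ locally and $\tilde u$ is differentiable at $\tau$.

Differentiating (A10) and using $\mu'=wy'$ gives $\lambda'\mu=(y-\tilde y)\tau'$. Substituting this into $\tau'=1+(\lambda-1)w'+\lambda'w$ yields

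$$\big[\mu+w(\tilde y-y)\big]\tau'=\mu\big[1+(\lambda-1)w'\big].$$

By (A11) and the inequality $1+x\le e^x$,

$$\tilde\mu\,\tau'\le\mu\lambda\big[1+(\lambda-1)w'\big]\le\mu\,e^{(\lambda-1)(1+w')}.$$

By (A10) and the tangent inequality for the concave function $\log\mathcal D$,

$$\mathcal D(\tilde u(\tau),\tau)\le D\,e^{(\lambda-1)(wD'/D-\mu h)}=D\,e^{-(\lambda-1)(1+w')}.$$

The equality uses $(wD)'=(\mu h-1)D$. Multiplying the last two displays proves the pointwise bound. The other menu therefore earns at most $\int_0^1\mu D$, which is the profit from $u$. ∎
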